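# The Computational Threshold for Low-rank Recovery under Restricted Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix of rank $r^\star$ is determined by its linear measurements whenever the restricted isometry property (RIP) holds at rank $2r^\star$ with any constant $\delta<1$. Efficient methods ask for more: either a smaller constant, or, as in rank overparameterization, RIP at a higher rank. We show that this extra requirement is forced by computation, and we locate the threshold. Suppose that RIP holds at rank $tr^\star$ with $t\ge2$, and let
$$\delta_\star(t)=\frac{1+\sqrt{1-1/t}}{3-\sqrt{1-1/t}}.$$
For $\delta>\delta_\star(t)$, no polynomial-time algorithm achieves any constant correlation with the ground truth, even without noise, unless the randomized exponential time hypothesis fails. For $\delta<\delta_\star(t)$, an overparameterized spectral estimate achieves constant correlation. At rank $2r^\star$ the threshold is $(7+4\sqrt2)/17\approx0.7445$. For accurate recovery, it follows that no efficient method tolerates a restricted condition number exceeding that of nuclear norm minimization by more than one. The same results hold for compressed sensing of sparse vectors.

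## 1. Introduction

In low-rank matrix recovery we are given a linear operator $\mathcal A$ and measurements $b=\mathcal A(M^\star)$ of an unknown matrix of rank at most $r^\star$, and we wish to compute $M^\star$. Most of the theory is built on the following assumption, where $\|\cdot\|$ is the Frobenius norm.

**Definition 1.1 (RIP).** We write $\mathcal A\in\operatorname{RIP}(\delta,k)$ if
$$(1-\delta)\|E\|^2\le\|\mathcal A(E)\|^2\le(1+\delta)\|E\|^2\qquad\text{whenever }\operatorname{rank}(E)\le k.$$

If $k\ge2r^\star$ and $\delta<1$, then $M^\star$ is the only matrix of rank at most $r^\star$ that fits the data [1]. The two standard ways of computing it need stronger conditions.

**Theorem 1.2 (R. Y. Zhang [2]; Cai and A. Zhang [3]).** *Let $\mathcal A\in\operatorname{RIP}(\delta,k)$ and $t=k/r^\star\ge2$.*

1. *Let $M^\star\succeq0$ be $n\times n$ and let $r=k-r^\star<n$. If $\delta<(1+1/\sqrt{t-1})^{-1}$, then every second-order point of $\|\mathcal A(XX^T)-b\|^2$ over $X\in\mathbb R^{n\times r}$ has $XX^T=M^\star$.*
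2. *If $\delta<\sqrt{1-1/t}$, then $M^\star$ is the unique solution of $\mathcal A(M)=b$ with least nuclear norm.*

Either method can handle any $\delta<1$, provided that RIP holds at a rank that grows without bound as $\delta\to1$. Identifiability needs no such growth. For this reason, the growing rank requirement is attributed in [2] to the optimization approach, and regularization is proposed there as a route back to rank $2r^\star$. Tensor lifting [4] has a similar aim.

Both parts of Theorem 1.2 are sharp, but each counterexample defeats only the method it was built for. They leave open whether some other efficient method succeeds for all $\delta<1$ at rank $2r^\star$, and if not, how far any method can go.

### 1.1. Main results

For constants $t\ge2$ and $\delta<1$, let $\operatorname{Rec}(\delta,t)$ be the following problem. The input is an integer $r^\star$ together with $\mathcal A$ and $b$, written out with rational entries. It is promised that $\mathcal A\in\operatorname{RIP}(\delta,\lceil tr^\star\rceil)$ and that $b=\mathcal A(M^\star)$ for a nonzero $M^\star$ of rank at most $r^\star$. A nonzero output $\hat M$, of any rank, has *correlation* $\eta$ if
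$$\langle\hat M,M^\star\rangle\ge\eta\|\hat M\|\|M^\star\|.$$
Every estimate with $\|\hat M-M^\star\|^2\le(1-\eta^2)\|M^\star\|^2$ has correlation $\eta$. Constant correlation is therefore needed to improve on the zero matrix by any constant factor.

Our threshold and the corresponding restricted condition number are
$$\delta_\star(t)=\frac{1+\sqrt{1-1/t}}{3-\sqrt{1-1/t}},\qquad
\frac{1+\delta_\star}{1-\delta_\star}=\frac{2}{1-\sqrt{1-1/t}}=1+\big(\sqrt t+\sqrt{t-1}\big)^2.\tag{1.1}$$

The lower bound uses a standard worst-case assumption. The *randomized exponential time hypothesis* (rETH) states that, for some $c>0$, no bounded-error randomized algorithm decides 3-SAT with $\nu$ variables in time $O(2^{c\nu})$.

**Theorem 1.3 (Above the threshold).** *Assume rETH. Fix $t\ge2$, $\delta_\star(t)<\delta<1$ and $\eta>0$. No randomized polynomial-time algorithm achieves correlation $\eta$ with probability at least $1/2$ on every instance of $\operatorname{Rec}(\delta,t)$. The same holds for time $\Lambda^{o((\log\log\Lambda)^{1/3})}$, where $\Lambda$ is the input length.*

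*These statements remain true when $M^\star$ is promised to be an $n\times n$ orthogonal projector of rank at most $n^c$, for any fixed $c>0$.*

The matching algorithm is spectral estimation at an overparameterized rank.

**Theorem 1.4 (Below the threshold).** *Let $\operatorname{rank}(M^\star)\le r^\star$ and $\mathcal A\in\operatorname{RIP}(\delta,k)$ with $t=k/r^\star\ge2$. Let $b=\mathcal A(M^\star)+w$ with $\|\mathcal A^T(w)\|_{\rm op}\le\epsilon_0$. Take the singular value decomposition $\mathcal A^T(b)=\sum_i\sigma_iu_iv_i^T$. For $r\ge k$, set $\rho=r^\star/r$ and*
$$\hat M=\sum_{i\le r}(\sigma_i-\sigma_{r+1})u_iv_i^T,\qquad
\theta=\frac{1}{\sqrt t+\sqrt{t-1}}\left(\frac{1+\delta}{1-\delta}\cdot\frac{1+2\rho}{1-\rho\sqrt{t-1}}-1\right)^{1/2}.$$
*If $\theta<1$, then*
$$\langle\hat M,M^\star\rangle\ge(1-\theta)(1-\delta)\|M^\star\|^2-2\epsilon_0\sqrt{r^\star}\|M^\star\|,\qquad
\|\hat M\|\le\frac{1+\delta}{\sqrt\rho}\|M^\star\|+\epsilon_0\sqrt r.$$

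By (1.1), the limit of $\theta$ as $\rho\to0$ is less than one exactly when $\delta<\delta_\star(t)$. The convergence is uniform for $k/r^\star$ in $[t,t+1]$, so rounding $tr^\star$ upward is harmless. Below the threshold, a rank $r=Cr^\star$ therefore gives correlation $\eta>0$ on every instance of $\operatorname{Rec}(\delta,t)$, with $C$ and $\eta$ depending only on $\delta$ and $t$.

Thus, under rETH, $\delta_\star(t)$ is the exact polynomial-time threshold for constant correlation. The table compares it with Theorem 1.2.

| $t=k/r^\star$ | Benign landscape [2] | Nuclear norm [3] | $\delta_\star(t)$ | Identifiability |
|---|---|---|---|---|
| 2 | 0.5000 | 0.7071 | 0.7445 | 1 |
| 3 | 0.5858 | 0.8165 | 0.8319 | 1 |
| 4 | 0.6340 | 0.8660 | 0.8744 | 1 |
| 10 | 0.7500 | 0.9487 | 0.9500 | 1 |

Theorem 1.3 also nearly determines when accurate recovery is tractable.

**Corollary 1.5 (Near-optimality of the nuclear norm).** *Assume rETH, fix $t\ge2$, and put $\kappa=(1+\delta)/(1-\delta)$ and $\kappa_{\rm nuc}=(\sqrt t+\sqrt{t-1})^2$. If $\kappa<\kappa_{\rm nuc}$, nuclear norm minimization is exact. If $\kappa>\kappa_{\rm nuc}+1$, no polynomial-time algorithm guarantees any fixed relative error below one.*

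*For $\delta>\delta_\star(2)$, every polynomial-time method with such a guarantee needs*
$$t\ge\frac{(1+\delta)^2}{8\delta(1-\delta)},$$
*whereas nuclear norm minimization succeeds once $t>1/(1-\delta^2)$. These two bounds differ by less than $1/4$.*

*Proof.* Combine Theorems 1.2 and 1.3 with (1.1). Solving for $t$ gives the bounds $\kappa^2/(4(\kappa-1))$ and $(\kappa+1)^2/(4\kappa)$, whose difference is $\frac14\big(1-\frac1{\kappa(\kappa-1)}\big)$. ∎

As $\delta\to1$, RIP at rank $k\sim r^\star/(2(1-\delta))$ is therefore necessary and sufficient for efficient recovery, including the leading constant. In particular, no regularizer, lifting or change of loss gives a polynomial-time guarantee at rank $2r^\star$ once $\delta>0.7446$.

Theorems 1.3 and 1.4 and Corollary 1.5 also hold for sparse vectors, with sparsity in place of rank. Our hard ground truths are diagonal, so restricting $\mathcal A$ to diagonal matrices gives hard vector instances. The proof of Theorem 1.4 carries over with entry magnitudes in place of singular values, and [3] covers $\ell_1$ minimization.

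### 1.2. Limitations and future work

The threshold is exact for constant correlation. For accurate recovery we do not settle the window $\kappa_{\rm nuc}\le\kappa\le\kappa_{\rm nuc}+1$. We also make no claim at $\delta=\delta_\star(t)$ itself.

The time bound in Theorem 1.3 is only slightly superpolynomial, and the rank of its hard instances grows with the dimension. For fixed rank, including rank one, we have an unconditional result at the same threshold. It concerns only low-degree polynomial tests, so it is evidence of hardness rather than a lower bound for all algorithms.

**Proposition 1.6 (Fixed rank).** *Fix $r^\star\ge1$, $k\ge2r^\star$ and $\delta_\star(k/r^\star)<\delta<1$. Let $n=r^\star n_0$, let $x$ be uniform on $\{\pm n_0^{-1/2}\}^{n_0}$, and set $M^\star=I_{r^\star}\otimes xx^T$. Let $\tilde G=(\tilde G_1,\dots,\tilde G_m)$ be independent standard Gaussian matrices, and let $G_i$ be the component of $\tilde G_i$ orthogonal to $M^\star$. There are constants $c,C$ such that, for $m=Cn$,*
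$$\mathcal A(E)=c\,\big[m^{-1/2}\langle G_1,E\rangle;\dots;m^{-1/2}\langle G_m,E\rangle;\,k^{-1/2}\operatorname{tr}E\big]$$
*lies in $\operatorname{RIP}(\delta,k)$ with probability $1-e^{-\Omega(n)}$. The vector $b=\mathcal A(M^\star)$ is deterministic, and every polynomial $p$ of degree $\Delta=o(n)$ satisfies*
$$|\mathbb Ep(G)-\mathbb Ep(\tilde G)|^2\le O(\Delta/n)\operatorname{Var}p(\tilde G).$$

### 1.3. Related work

The sharp thresholds in this literature concern specific estimators. Besides [2, 3], they include the failure of $\ell_1$ minimization near $1/\sqrt2$ [5], and thresholds for second-order points [6] and global minima [7] of the factored matrix LASSO.

The closest hardness result we know is due to Lin, Mirrokni and Woodruff [8]. Under a small-set expansion hypothesis, they show that an efficient algorithm cannot match the best $s$-sparse least-squares value with $O(s\kappa^{1-\gamma})$ nonzeros, for any $\gamma>0$. That result concerns the exponent of $\kappa$ and restricts the sparsity of the output. Theorem 1.3 applies at an explicit constant $\kappa$, to consistent systems with a unique solution, and to arbitrary outputs. Earlier lower bounds for sparse regression [9, 10] do not impose RIP with a fixed constant. Hardness of *certifying* RIP [11, 12] is a different question, because here RIP is promised.

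Our proofs draw on several known ideas.

- The averaging over sparse matrices in Section 3 follows Cai and Zhang [3]. The estimator is the usual singular value soft-thresholding; see, for example, [13].
- Subgroup indicators are the classical vectors that are sparse in two bases [14].
- Lemma 2.3 combines a transitivity argument in the spirit of Raz and Safra [15], a pigeonhole argument familiar from approximate duality [16], and Freiman's $3/2$ argument.
- Permutations are used to obtain slightly superexponential lower bounds in [17]. Matroid partition is used to build separating polynomials in [18].

### 1.4. Organization

Section 2 presents the central construction, an explicit isometry that acts on sparse vectors like a hidden rank-one matrix. Section 3 proves Theorem 1.4, and Section 4 proves Theorem 1.3. Section 5 concludes. Appendix A proves Proposition 1.6.

### Notation

We write $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm nuc}$ for the spectral and nuclear norms. Singular values are in decreasing order and padded with zeros. The vector $\mathbf 1_S$ is the indicator of $S$, and $[a;b]$ is vertical concatenation. The field with $q$ elements is $\mathbb F_q$, where $q$ is always a fixed prime with $q\ge13$.

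## 2. Hiding a sparse vector inside an isometry

A hard instance must annihilate one unknown sparse vector while nearly preserving the norm of every sparse vector orthogonal to it. The reduction has to build this operator without knowing the vector. We obtain it from a finite geometry.

For $D\ge2$, let $\mathbb P$ be the set of *points* (one-dimensional subspaces) of $\mathbb F_q^{2D}$. We identify a subspace with the set of points it contains, and dimension always means vector space dimension. A *line* is a two-dimensional subspace and has $q+1$ points. Orthogonality refers to the standard dot product.

A $D$-dimensional subspace has $s$ points, and a hyperplane in it has $\gamma s$ points, where
$$s=\frac{q^D-1}{q-1},\qquad\gamma=\frac{q^{D-1}-1}{q^D-1}\le\frac1q.$$

**Definition 2.1 (Hidden subspace problem).** The input is a list of the points of a set $\mathcal X\subseteq\mathbb P$. It is promised that $\mathcal X$ is the common zero set of homogeneous polynomials of degree at most $10$, and that it contains exactly one $D$-dimensional subspace $W$. The task is to find $W$.

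Let $\mathcal I\in\{0,1\}^{\mathbb P\times\mathbb P}$ indicate the orthogonal pairs of points, and define
$$F=q^{1-D}(\mathcal I-\gamma\mathbf 1\mathbf 1^T).$$

**Fact 2.2.** *The matrix $F$ is symmetric and orthogonal, and $F\mathbf 1_W=\mathbf 1_{W^\perp}$ for every $D$-dimensional subspace $W$. Its entries equal $1/s$ on orthogonal pairs and have magnitude at most $1/((q-1)s)$ elsewhere.*

*Proof.* The entry bounds follow from $(1-\gamma)s=q^{D-1}$. A point is orthogonal to all $s$ points of $W$ if it lies in $W^\perp$, and to exactly $\gamma s$ of them otherwise. This gives $F\mathbf 1_W=\mathbf 1_{W^\perp}$.

Put $h_j=(q^{2D-j}-1)/(q-1)$. Then $\mathcal I\mathbf 1=h_1\mathbf 1$ and $\mathcal I^2=q^{2D-2}I+h_2\mathbf 1\mathbf 1^T$, so $F^2=I$ on $\mathbf 1^\perp$. Finally, $h_1-\gamma|\mathbb P|=q^{D-1}$, so $F\mathbf 1=\mathbf 1$. ∎

The next lemma shows that subspaces account for every dense block of $\mathcal I$ of size $O(s)$. Write $e(\mathcal U,\mathcal V)$ for the number of orthogonal pairs in $\mathcal U\times\mathcal V$.

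**Lemma 2.3.** *Fix $T\ge1$ and $0<\varepsilon<1$, and put $\beta=\varepsilon^2/(2T^3)$. The following holds for all primes $q\ge q_0(T,\varepsilon)$ and all $D$. If $|\mathcal U|,|\mathcal V|\le Ts$ and $e(\mathcal U,\mathcal V)\ge\varepsilon s^2$, then some $D$-dimensional subspace contains at least $\beta s/2$ points of $\mathcal U$.*

*Proof.* Put $C=16T/\beta^2$. Choose an integer $J$ with $(3/2)^J>2C/\beta$, and set $\tau=2^{-J-1}$. These constants do not depend on $q$ or $D$.

For $a\in\mathbb P$, let $N(a)=a^\perp\cap\mathcal V$, and let $\mathcal H=\{a:|N(a)|\ge\beta s/2\}$. For $a\in\mathcal H$ and large $q$,
$$(F\mathbf 1_{\mathcal V})_a\ge\beta/2-T/(q-1)\ge\beta/4.$$
Since $\|F\mathbf 1_{\mathcal V}\|^2\le Ts$, it follows that
$$|\mathcal H|\le Cs.\tag{2.1}$$

*Step 1: a nearly complete block.* Call $(a,a')\in\mathcal U^2$ *rich* if $|N(a)\cap N(a')|\ge\beta s$. By Cauchy–Schwarz,
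$$\sum_{a,a'\in\mathcal U}|N(a)\cap N(a')|\ge\frac{e(\mathcal U,\mathcal V)^2}{|\mathcal V|}\ge2\beta T^2s^3.$$
Pairs that are not rich contribute at most $\beta T^2s^3$ in total, and each rich pair contributes at most $Ts$. So there are at least $\beta Ts^2$ rich pairs.

Call a rich pair *bad* if $|N(a)\setminus N(a')|>\tau\beta s$. A bad pair spans a line $\ell$. We have $N(a)\cap N(a')=\ell^\perp\cap\mathcal V$, so $\ell\subseteq\mathcal H$. By (2.1), there are at most $C^2s^2/q^2$ such lines.

On any one line, the sets $N(a)\setminus\ell^\perp$ for $a\in\ell$ are disjoint. At most $T/(\tau\beta)$ of them have more than $\tau\beta s$ elements, so the line carries at most $qT/(\tau\beta)$ bad pairs. The total number of bad pairs is therefore at most $C^2Ts^2/(\tau\beta q)$. For large $q$ this is at most $\beta Ts^2/2$.

Hence some $a\in\mathcal U$ forms a rich pair that is not bad with every member of a set $\mathcal U_0\subseteq\mathcal U$, where $|\mathcal U_0|\ge\beta s/2$. Put $\mathcal V_0=N(a)$. Then $|\mathcal V_0|\ge\beta s$, and each point of $\mathcal U_0$ is orthogonal to all but a $\tau$ fraction of $\mathcal V_0$.

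*Step 2: a subspace.* Let $S_j\subseteq\mathbb F_q^{2D}$ consist of the vectors orthogonal to all but at most a $2^j\tau$ fraction of $\mathcal V_0$. These sets are closed under scalar multiplication, and $S_j+S_j\subseteq S_{j+1}$. The points of $S_0$ include $\mathcal U_0$, and the points of $S_J$ lie in $\mathcal H$. Thus $|S_J|/|S_0|\le2C/\beta$. By the choice of $J$, some $S=S_j$ with $j<J$ has $|S+S|<\frac32|S|$.

Put $W'=S+S=S-S$. Take $z=z_1-z_2$ with $z_1,z_2\in S$. Both $S+z_1$ and $S+z_2$ lie in $W'$, so $|S\cap(S+z)|>|S|/2$. Hence for any $z,z'\in W'$, the sets $S+z$ and $S+z'$ intersect, which means $z-z'\in W'$. So $W'$ is an additive subgroup, and it is a subspace because $q$ is prime.

Finally, $\mathcal U_0\subseteq W'\subseteq\mathcal H$. A subspace of dimension other than $D$ has at most $s/q$ points or at least $qs$ points. For $q>\max\{2/\beta,C\}$, this forces $\dim W'=D$. ∎

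Let $F_{\mathcal X}$ consist of the columns of $F$ indexed by $\mathcal X$. It is an isometry, and it can be written down without knowing $W$.

**Theorem 2.4.** *Fix $T\ge1$ and $0<\varepsilon<1$. For all primes $q\ge q_1(T,\varepsilon)$ and every instance of the hidden subspace problem,*
$$F_{\mathcal X}=\frac1s\mathbf 1_{W^\perp}\mathbf 1_W^T+R,$$
*where every submatrix of $R$ with at most $Ts$ rows and at most $Ts$ columns has Frobenius norm at most $\varepsilon$.*

*Proof.* The matrix $R$ vanishes on $W^\perp\times W$ and agrees with $F_{\mathcal X}$ elsewhere. A point outside $W^\perp$ is orthogonal to at most $s/q$ points of $W$. By Fact 2.2, the submatrix with rows $\mathcal V$ and columns $\mathcal U$ has squared norm at most
$$\frac{T^2}{(q-1)^2}+\frac Tq+\frac{e(\mathcal U\setminus W,\mathcal V)}{s^2}.$$
The first two terms sum to at most $\varepsilon^2/2$ for large $q$.

Suppose that the last term exceeds $\varepsilon^2/2$. Lemma 2.3 then gives a $D$-dimensional subspace $W'$ containing at least $c(T,\varepsilon)s$ points of $\mathcal X\setminus W$, where $c(T,\varepsilon)>0$. Since $W'\ne W$, one of the polynomials defining $\mathcal X$ is not identically zero on $W'$. By the Schwartz–Zippel lemma, it vanishes on at most $10s/q$ points of $W'$. This is a contradiction for large $q$. ∎

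## 3. Proof of sufficiency by spectral overparameterization

Let $H=\mathcal A^T\mathcal A(M^\star)$. The leading singular vectors of $H$ can be unrelated to $M^\star$. The next lemma shows that, below the threshold, only $O(r^\star)$ singular values are large enough to compete with the signal.

**Lemma 3.1.** *In the setting of Theorem 1.4, let $\|M^\star\|=1$ and $a=\|\mathcal A(M^\star)\|^2$. Then $\sqrt{r^\star}\,\sigma_{r+1}(H)\le\theta a$.*

*Proof.* We may assume $\operatorname{rank}(H)>r$. Let $E_1,\dots,E_r$ be the outer products of the first $r$ pairs of singular vectors of $H$. Let $\bar\sigma$ be the mean of the corresponding singular values, and put $\vartheta=\sqrt{r^\star}\,\bar\sigma/a$. It suffices to prove $\vartheta\le\theta$.

Put $g_i=\mathcal A(E_i)$ and $\bar g=\frac1r\sum_ig_i$. Since $\langle\bar g,\mathcal A(M^\star)\rangle=\bar\sigma$, Cauchy–Schwarz gives $r^\star\|\bar g\|^2\ge\vartheta^2a$. Also put
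$$\alpha=\frac1{r-1}\sum_i\|g_i-\bar g\|^2\le2(1+\delta).$$

For a uniformly random $j$-element subset $I\subseteq\{1,\dots,r\}$, let $E^{(j)}=j^{-1/2}\sum_{i\in I}E_i$. This matrix has rank $j$ and norm one. The variance formula for sampling without replacement gives
$$\varphi(j):=\mathbb E\|\mathcal A(E^{(j)})\|^2=j\|\bar g\|^2+(1-j/r)\alpha.$$

We first use the upper RIP bound at the full rank $k$, which says $\varphi(k)\le1+\delta$. For $j=k-r^\star$, it yields
$$\varphi(j)=\varphi(k)-r^\star\|\bar g\|^2+\rho\alpha\le L-\vartheta^2a,\qquad L:=(1+\delta)(1+2\rho).\tag{3.1}$$

Next we use the lower RIP bound on $M^\star-\nu E^{(j)}$, whose rank is at most $k$ for every real $\nu$. Because $|\langle M^\star,\sum_iE_i\rangle|\le\|M^\star\|_{\rm nuc}\le\sqrt{r^\star}$, we have $|\mathbb E\langle M^\star,E^{(j)}\rangle|\le\rho\sqrt{t-1}$. Taking expectations gives
$$a-2\nu\sqrt{t-1}\,\vartheta a+\nu^2\varphi(j)\ge\ell(1+\nu^2),\qquad\ell:=(1-\delta)(1-\rho\sqrt{t-1}).\tag{3.2}$$
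Here $0<\ell<a$, since $\rho\le1/t$ and $a\ge1-\delta$.

Substitute (3.1) into (3.2). The resulting quadratic in $\nu$ is nonnegative, so
$$(t-1)\vartheta^2a^2\le(a-\ell)(L-\ell-\vartheta^2a).$$
Writing $a=\ell(1+y)$ with $y>0$ and rearranging,
$$\vartheta^2\le\frac{(L-\ell)(a-\ell)}{a(ta-\ell)}
=\frac{L/\ell-1}{(t-1)/y+2t-1+ty}
\le\frac{L/\ell-1}{(\sqrt t+\sqrt{t-1})^2}=\theta^2.\qquad∎$$

*Proof of Theorem 1.4.* The case $M^\star=0$ is immediate, so scale to $\|M^\star\|=1$. We have $\|\mathcal A^T(b)-H\|_{\rm op}\le\epsilon_0$ and
$$\|\hat M-\mathcal A^T(b)\|_{\rm op}\le\sigma_{r+1}\le\sigma_{r+1}(H)+\epsilon_0.$$
Since $\langle H,M^\star\rangle=a\ge1-\delta$, Lemma 3.1 gives
$$\langle\hat M,M^\star\rangle\ge a-\sqrt{r^\star}\big(\sigma_{r+1}(H)+2\epsilon_0\big)\ge(1-\theta)(1-\delta)-2\epsilon_0\sqrt{r^\star}.$$

For a unit-norm $E$ of rank at most $r^\star$, we have $\langle H,E\rangle=\langle\mathcal A(M^\star),\mathcal A(E)\rangle\le1+\delta$. So the first $r^\star$ singular values of $H$ have Euclidean norm at most $1+\delta$, and the first $r$ have norm at most $(1+\delta)/\sqrt\rho$. Noise adds at most $\epsilon_0\sqrt r$. ∎

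## 4. Proof of necessity by reduction from satisfiability

The source of hardness is the following theorem, which we prove in Section 4.2.

**Theorem 4.1.** *Assume rETH and fix a prime $q\ge13$. No randomized algorithm solves the hidden subspace problem with probability at least $1/4$ in time $q^{D\cdot o((\log D)^{1/3})}$.*

### 4.1. From hidden subspaces to low-rank recovery

We will combine the isometry of Section 2 with a single measurement of the trace. The constant $\delta_\star$ comes from the following calculation.

**Lemma 4.2.** *Let $P$ be an $n\times n$ orthogonal projector of rank $r^\star$. Let $2r^\star\le k\le n$ and $\operatorname{rank}(E)\le k$, and put $\lambda=\sqrt{1-r^\star/k}$. Then*
$$\frac{\langle P,E\rangle^2}{r^\star}-\frac{(\operatorname{tr}E)^2}{k}\le\lambda\|E\|^2.\tag{4.1}$$
*Suppose further that $P=P_1+P_2$, where $P_1,P_2$ are mutually orthogonal projectors of rank $s=r^\star/2$. Then*
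$$\Phi(E):=\|E\|^2-\frac2s\langle P_1,E\rangle\langle P_2,E\rangle+\frac{(\operatorname{tr}E)^2}{k}$$
*satisfies $(1-\lambda)\|E\|^2\le\Phi(E)\le2\|E\|^2$.*

*Proof.* Write $t=k/r^\star$, and choose a rank-$k$ orthogonal projector $Q$ with $QE=E$. The left side of (4.1) equals $\langle f,E\rangle^2-\langle g,E\rangle^2$, where $f=QP/\sqrt{r^\star}$ and $g=Q/\sqrt k$.

Put $z=\|f\|^2\in[0,1]$. Then $\|g\|=1$ and $\langle f,g\rangle=z/\sqrt t$. The nonzero eigenvalues of this quadratic form are therefore roots of
$$\chi(\mu)=\mu^2+(1-z)\mu-z+z^2/t.$$
The polynomial $\chi$ is increasing for $\mu\ge0$. Since $t\ge2$,
$$\chi(\lambda)=(1-z)\big(1+\lambda-(1+z)/t\big)\ge0.$$
So no eigenvalue exceeds $\lambda$, which proves (4.1).

Put $p_i=\langle P_i,E\rangle$. The lower bound on $\Phi$ follows from (4.1) and $2p_1p_2/s\le(p_1+p_2)^2/r^\star$.

For the upper bound, let $c=\operatorname{tr}(E)/k$ and $E_0=E-cQ$. Then $\|E_0\|^2=\|E\|^2-(\operatorname{tr}E)^2/k$, so we must show $-2p_1p_2/s\le\|E_0\|^2$. We may assume $p_1p_2<0$. In that case $n_i=\|QP_i\|^2$ lies in $(0,s]$, and $p_i-cn_i=\langle QP_i,E_0P_i\rangle$. Cauchy–Schwarz, followed by minimization over $c$, gives
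$$\|E_0\|^2\ge\sum_{i=1}^2\frac{(p_i-cn_i)^2}{n_i}
\ge\frac{n_1n_2}{n_1+n_2}\Big(\frac{p_1}{n_1}-\frac{p_2}{n_2}\Big)^2
\ge\frac{4|p_1p_2|}{n_1+n_2}\ge\frac{2|p_1p_2|}{s}.\qquad∎$$

*Proof of Theorem 1.3.* By (1.1), we can fix $\varepsilon>0$ such that
$$0<\frac{2+9\varepsilon}{1-\sqrt{1-1/t}-10\varepsilon}<\frac{1+\delta}{1-\delta}.\tag{4.2}$$
Put $T=2t+1$, and fix a prime $q\ge\max\{13,\,q_1(T,\varepsilon),\,8/\eta^2\}$. We show how a recovery algorithm would solve a hidden subspace instance $\mathcal X$ for large $D$.

*The measurements.* Put $r^\star=2s$ and $k=\lceil tr^\star\rceil\le Ts$. Choose $n=q^{O(D)}$ with $n\ge\max\{k,|\mathcal X|+|\mathbb P|\}$ and $r^\star\le n^c$.

For $E\in\mathbb R^{n\times n}$, write its first $|\mathcal X|+|\mathbb P|$ diagonal entries as $[u;v]$, with $u\in\mathbb R^{\mathcal X}$ and $v\in\mathbb R^{\mathbb P}$. Let $E_{\rm rest}$ list all its other entries. Choose a rational $\zeta$ of bit length $O(\log k)$ with $|k\zeta^2-1|\le\varepsilon$, and define
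$$\mathcal A_0(E)=\big[F_{\mathcal X}u-v;\ E_{\rm rest};\ \zeta\operatorname{tr}E\big].$$

Let $P_1$ be the diagonal projector onto the $u$-coordinates indexed by $W$. Let $P_2$ be the one onto the $v$-coordinates indexed by $W^\perp$. The ground truth is $M^\star=P_1+P_2$. By Fact 2.2,
$$\mathcal A_0(M^\star)=[0;\,0;\,\zeta r^\star].$$
Both the operator and the measurements can thus be computed from $\mathcal X$ alone, in time $q^{O(D)}$.

*The RIP constant.* Let $\operatorname{rank}(E)\le k$. Since $F_{\mathcal X}$ is an isometry, Theorem 2.4 gives
$$\|\mathcal A_0(E)\|^2=\Phi(E)-2v^TRu+(\zeta^2-1/k)(\operatorname{tr}E)^2.$$
The last term has magnitude at most $\varepsilon\|E\|^2$.

For the middle term, sort the entries of $u$ by decreasing magnitude and split them into consecutive blocks $u^{(i)}$ of size $k$. Since $\|u\|_1\le\|E\|_{\rm nuc}\le\sqrt k\|E\|$,
$$\sum_i\|u^{(i)}\|\le\|u\|+\|u\|_1/\sqrt k\le2\|E\|.$$
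The same holds for $v$. Applying Theorem 2.4 to each pair of blocks gives $|2v^TRu|\le8\varepsilon\|E\|^2$.

For large $D$ we have $\sqrt{1-r^\star/k}\le\sqrt{1-1/t}+\varepsilon$. Lemma 4.2 now yields
$$\big(1-\sqrt{1-1/t}-10\varepsilon\big)\|E\|^2\le\|\mathcal A_0(E)\|^2\le(2+9\varepsilon)\|E\|^2.$$
By (4.2), a fixed rational multiple of $\mathcal A_0$ lies in $\operatorname{RIP}(\delta,k)$. We have built a valid instance of $\operatorname{Rec}(\delta,t)$ of length $\Lambda=q^{\Theta(D)}$.

*Decoding.* Suppose that $\hat M$ has correlation $\eta$, and normalize it so that $\|\hat M\|=1$. Let $S$ be the support of the diagonal of $M^\star$, and let
$$\mathcal L=\{i:\hat M_{ii}\ge\eta/(2\sqrt{r^\star})\}.$$
Then $|\mathcal L|\le8s/\eta^2$. Also $\sum_{i\in S\cap\mathcal L}\hat M_{ii}\ge\eta\sqrt{r^\star}/2$, so Cauchy–Schwarz gives $|S\cap\mathcal L|\ge\eta^2s/2$. Hence $\mathcal L$ contains at least $\eta^2s/4$ points of one of the two subspaces $W$ and $W^\perp$.

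A proper subspace of that subspace has at most $s/q\le\eta^2s/8$ points. Therefore $D$ independent uniform draws from $\mathcal L$ form a basis of it with probability at least $(\eta^4/64)^D$.

Repeat the draws $O((64/\eta^4)^D)$ times. Whenever they are points spanning a $D$-dimensional subspace, test whether that subspace or its orthogonal complement lies in $\mathcal X$. This finds $W$ with probability at least $1/2$ in time $q^{O(D)}$.

A recovery algorithm with running time $\Lambda^{o((\log\log\Lambda)^{1/3})}$ would therefore contradict Theorem 4.1. ∎

### 4.2. From satisfiability to hidden subspaces

Listing $\mathcal X$ takes time exponential in $D$, so we must encode $N$ Boolean variables in dimension $D=o(N)$. We store them in a permutation.

Let $B$ divide $d$, and split $\{1,\dots,d\}$ into blocks of size $B$. A *block permutation* is a $d\times d$ permutation matrix $\Pi$ that preserves each block. Its graph $\Gamma_\Pi=\{(x,\Pi x):x\in\mathbb F_q^d\}$ lies in the cone
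$$\mathcal C=\Big\{(x,y)\in\mathbb F_q^{2d}:\ \sum_{a\in I}x_a^e=\sum_{a\in I}y_a^e\ \text{ for every block }I\text{ and }1\le e\le10\Big\}.$$
These graphs are the largest subspaces of $\mathcal C$, in the following strong sense.

**Lemma 4.3.** *Every subspace $U\subseteq\mathcal C$ satisfies*
$$\dim U+\dim\{y:(0,y)\in U\}\le d.$$
*Equality holds only if $U=\Gamma_\Pi$ for a block permutation $\Pi$.*

*Proof.* Regard the coordinates $x_a$ and $y_a$ as elements of the dual space $U^*$. Match $x$-coordinates with equal $y$-coordinates, one to one, for as long as possible. Let $d'$ coordinates remain on each side. Let $\mathcal R$ be the family of these $2d'$ forms, counted with multiplicity, and let $h$ be its rank.

If $d'=0$, then $U$ lies in the graph of a permutation, and the inequality follows. In the case of equality, $U$ is the whole graph. The equations with $e=1$ then force the permutation to preserve each block.

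Now let $d'>0$. We have $\dim U\le d-d'+h$. All matched forms vanish where $x=0$, so $\dim\{y:(0,y)\in U\}\le h$. Strict inequality will therefore follow from $5h\le2d'$. Suppose instead that $|\mathcal R|<5h$.

Choose a subfamily $\mathcal F\subseteq\mathcal R$ maximizing $|\mathcal F|-5\operatorname{rank}\mathcal F$. Comparison with the empty family shows that $\mathcal F\ne\mathcal R$. By maximality, every subfamily of $\mathcal R\setminus\mathcal F$ has size at most five times its rank modulo $\operatorname{span}\mathcal F$.

The matroid partition theorem [19] states that a finite family of vectors splits into $c$ independent sets if every subfamily has size at most $c$ times its rank. So $\mathcal R\setminus\mathcal F$ splits into sets $I_1,\dots,I_5$, each independent modulo $\operatorname{span}\mathcal F$.

Pick $f\in\mathcal R\setminus\mathcal F$. Then $f\notin\operatorname{span}\mathcal F$, so $f$ occurs between one and five times in $\mathcal R$. All its occurrences are on the same side, since no further match is possible.

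For each $i$, we choose at most two affine functions on $U^*$ that are nonzero at $f$.

- If $f\notin\operatorname{span}(\mathcal F\cup I_i)$, choose one linear function that vanishes on $\mathcal F\cup I_i$.
- Otherwise, expand $f$ in terms of $I_i$ modulo $\operatorname{span}\mathcal F$, and let $g\in I_i$ have a nonzero coefficient. Choose a linear function that vanishes on $\mathcal F\cup(I_i\setminus\{g\})$. If $g\ne f$, also choose an affine function that vanishes at $g$.

The product $p$ of all these functions has degree at most $10$. It is nonzero at $f$ and vanishes at every member of $\mathcal R$ different from $f$.

Since $q>10$, polarization expresses $p$ as a linear combination of the functions $g\mapsto g(u)^e$, with $u\in U$ and $0\le e\le10$. The equations of $\mathcal C$ therefore give $\sum_ap(x_a)=\sum_ap(y_a)$. After the matched terms cancel, this says $j\,p(f)=0$ in $\mathbb F_q$ for some $1\le j\le5$, a contradiction. ∎

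We can now impose linear equations on the permutation. For $K\le d$, take matrices $Y_0,Y_j,C_j\in\mathbb F_q^{d\times K}$ and $G_j\in\mathbb F_q^{d\times d}$, and consider the system
$$\Pi Y_j=G_j\Pi Y_0+C_j,\qquad j=1,\dots,K^2,\tag{4.3}$$
in an unknown block permutation $\Pi$.

**Lemma 4.4.** *Put $D=2d$. Given (4.3), one can list in time $q^{O(d)}$ a set $\mathcal X\subseteq\mathbb P$ defined by homogeneous polynomials of degree at most $10$, whose $D$-dimensional subspaces are exactly*
$$W_\Pi=\{(x,\Pi x,v,\Pi Y_0v,\xi):x\in\mathbb F_q^d,\ v\in\mathbb F_q^K,\ \xi\in\mathbb F_q^{d-K}\}$$
*for the solutions $\Pi$ of (4.3).*

*Proof.* Set $G_0=I$ and $C_0=0$. For $z=(v,w)\in\mathbb F_q^{K+d}$ and $0\le j\le K^2$, put
$$\phi_j(z)=(Y_jv,\ G_jw+C_jv).$$
Define
$$\mathcal X_0=\{(u,z):\ u+\lambda\phi_j(z)\in\mathcal C\ \text{ for all }j\text{ and all }\lambda\in\mathbb F_q\}\subseteq\mathbb F_q^{3d+K}.$$
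Let $\mathcal X$ be the set of points of the cone $\mathcal X_0\times\mathbb F_q^{d-K}$.

If $\Pi$ solves (4.3), then each $\phi_j(v,\Pi Y_0v)$ lies in $\Gamma_\Pi$, so $W_\Pi\subseteq\mathcal X$. For the converse, project away $\xi$. It suffices to show that every subspace $V\subseteq\mathcal X_0$ has dimension at most $d+K$, with equality only if $V$ is the projection of some $W_\Pi$.

Let $U=\{u:(u,0)\in V\}$, and let $Z$ be the projection of $V$ onto the $z$-coordinates. Then $\dim V=\dim U+\dim Z$.

Take $u\in U$, $(u',z)\in V$ and $\mu\ne0$. The vector $(u+\mu u',\mu z)$ lies in $V$. Choosing $\lambda=1/\mu$ shows that $u+\phi_j(z)+\mu u'\in\mathcal C$. Each equation of $\mathcal C$ has degree at most $10$ in $\mu$ and holds for $q-1>10$ values, so it also holds at $\mu=0$. Thus
$$U_j:=U+\phi_j(Z)\subseteq\mathcal C\qquad\text{for every }j.$$

If $(0,w)\in Z$, then $\phi_0(0,w)=(0,w)\in U_0$. Lemma 4.3 therefore gives
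$$\dim V\le\dim U_0+K+\dim\{y:(0,y)\in U_0\}\le d+K.$$

Suppose that equality holds. Then $U=U_0=\Gamma_\Pi$ for a block permutation $\Pi$, and $\dim Z=K$. The inclusion $\phi_0(Z)\subseteq\Gamma_\Pi$ forces $Z=\{(v,\Pi Y_0v):v\in\mathbb F_q^K\}$.

Each $U_j$ contains $\Gamma_\Pi$ and has dimension at most $d$. Hence $\phi_j(Z)\subseteq\Gamma_\Pi$, which is (4.3). The projection of $V$ onto the $u$-coordinates also contains $\Gamma_\Pi$, and it lies in $\mathcal C$ by taking $\lambda=0$. So it equals $\Gamma_\Pi$, and $V=\Gamma_\Pi\times Z$. ∎

*Proof of Theorem 4.1.* By the sparsification lemma [20], rETH remains true when $\nu$ counts variables and clauses together. Given a 3-CNF formula of size $\nu$, we describe one random trial of a satisfiability algorithm. We analyze it when the formula is satisfiable.

*Step 1: a linear system with one Boolean solution.* Replace each clause with literals $l_1,l_2,l_3$ by the equation $l_1+l_2+l_3=1+a+2a'$ over $\mathbb F_q$, where $a,a'$ are new Boolean variables. This gives an equisatisfiable linear system in $N=O(\nu)$ unknowns from $\{0,1\}$.

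Following Valiant and Vazirani [21], choose $h$ uniformly from $\{1,\dots,N+1\}$ and append $h$ uniformly random affine equations. For one value of $h$, the expected number $\mu$ of surviving solutions lies in $(1/(2q),1/2]$. The survival events are pairwise independent, so for that $h$ exactly one solution survives with probability at least $\mu-\mu^2\ge1/(4q)$. Condition on this event.

Set
$$K=\big\lfloor(\tfrac14\log_qN)^{1/3}\big\rfloor,\qquad B=2^Kq^{K^3-K}\le N^{1/4}.$$
Let $d$ be the least multiple of $B$ with $dK\ge N$, so that $d=\Theta(N/(\log N)^{1/3})$. Add variables constrained to be zero until there are $dK$ of them. Remove redundant equations, and add trivial ones until there are $dK$ equations.

Replace each variable $z$ by $1-z$ independently with probability $1/2$. The unique solution is now uniformly distributed. Arrange it as a matrix $Z\in\{0,1\}^{d\times K}$, and write the system as
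$$\sum_{i=1}^KG_{li}Ze_i=c_l,\qquad l=1,\dots,K,\tag{4.4}$$
with $G_{li}\in\mathbb F_q^{d\times d}$ and $c_l\in\mathbb F_q^d$.

*Step 2: storing the solution in a permutation.* A *word* consists of a row vector in $\{0,1\}^K$ and $K^2$ row vectors $y_{li}\in\mathbb F_q^K$ that satisfy $\sum_iy_{li}e_i=0$ for every $l$. There are exactly $B$ words. Let $[Y_0,(Y_{li})]$ be a matrix with $d$ rows in which each block lists every word once.

Draw the matrices $C_{li}\in\mathbb F_q^{d\times K}$ uniformly, subject to $\sum_iC_{li}e_i=-c_l$ for every $l$. Consider the system (4.3), with $j$ ranging over the pairs $(l,i)$.

Suppose that $\Pi$ solves this system. Multiply equation $(l,i)$ on the right by $e_i$ and sum over $i$. This shows that the Boolean matrix $\Pi Y_0$ solves (4.4), so $\Pi Y_0=Z$. Hence (4.3) is equivalent to
$$\Pi\,[Y_0,(Y_{li})]=[Z,(G_{li}Z+C_{li})].\tag{4.5}$$

Conditional on the sign flips, the tuple $(G_{li}Z+C_{li})$ is uniform among tuples $(H_{li})$ with $\sum_iH_{li}e_i=0$ for every $l$. Since $Z$ is uniform, the rows on the right of (4.5) are independent uniform words. They are distinct within every block with probability
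$$(B!/B^B)^{d/B}\ge e^{-d}.$$
When this happens, (4.5) has exactly one solution $\Pi$.

*Step 3: solving.* In that event, Lemma 4.4 gives a valid hidden subspace instance with $D=2d$. Its solution $W_\Pi$ reveals $\Pi$, hence $Z$, hence a satisfying assignment.

Run the supposed algorithm, stopping it at its time bound. Accept only if the resulting assignment satisfies the formula. An unsatisfiable formula is never accepted. A satisfiable formula is accepted in one trial with probability $\Omega(e^{-d}/N)$, so $O(Ne^d)$ trials decide satisfiability with bounded error. The total time is
$$Ne^d\cdot q^{O(d)+d\cdot o((\log d)^{1/3})}=2^{o(N)},$$
which contradicts rETH. ∎

## 5. Concluding remarks

Restricted isometry with any constant below one makes a low-rank matrix identifiable. Under rETH, it makes the matrix efficiently estimable only up to $\delta_\star(t)$. Every efficient method that tolerates constants near one must therefore rely on RIP at higher ranks, as overparameterization does.

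The additive one in (1.1) has a simple origin. On the hard instances $\mathcal A^T(b)$ is a multiple of the identity, so many unrelated rank-$k$ matrices correlate with the data, and the upper RIP bound must hold for all of them. Inequality (3.1) shows that any operator that hides the signal from the spectral estimate pays the same price.

Two questions remain. The first is to locate the threshold for accurate recovery within the unit window of Corollary 1.5. The second is to replace Proposition 1.6 by a worst-case reduction at rank one.

## References

1. B. Recht, M. Fazel and P. A. Parrilo, *Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization*, SIAM Rev. 52 (2010).
2. R. Y. Zhang, *Sharp global guarantees for nonconvex low-rank recovery in the noisy overparameterized regime*, arXiv:2104.10790.
3. T. T. Cai and A. Zhang, *Sparse representation of a polytope and recovery of sparse signals and low-rank matrices*, IEEE Trans. Inform. Theory 60 (2014).
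4. Z. Ma, I. Molybog, J. Lavaei and S. Sojoudi, *Over-parametrization via lifting for low-rank matrix sensing: conversion of spurious solutions to strict saddle points*, ICML 2023.
5. M. E. Davies and R. Gribonval, *Restricted isometry constants where $\ell^p$ sparse recovery can fail for $0<p\le1$*, IEEE Trans. Inform. Theory 55 (2009).
6. A. D. McRae and R. Y. Zhang, *Sharp recovery and landscape guarantees for the nonconvex matrix LASSO*, arXiv:2604.19381.
7. R. Y. Zhang, *Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO*, arXiv:2608.29018.
8. H. Lin, V. Mirrokni and D. P. Woodruff, *The condition-number barrier in sparse least squares*, arXiv:2608.02588.
9. Y. Zhang, M. J. Wainwright and M. I. Jordan, *Lower bounds on the performance of polynomial-time algorithms for sparse linear regression*, COLT 2014.
10. D. Foster, H. Karloff and J. Thaler, *Variable selection is hard*, COLT 2015.
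11. A. S. Bandeira, E. Dobriban, D. G. Mixon and W. F. Sawin, *Certifying the restricted isometry property is hard*, arXiv:1204.1580.
12. P. Koiran and A. Zouzias, *Hidden cliques and the certification of the restricted isometry property*, arXiv:1211.0665.
13. V. Koltchinskii, K. Lounici and A. B. Tsybakov, *Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion*, Ann. Statist. 39 (2011).
14. D. L. Donoho and P. B. Stark, *Uncertainty principles and signal recovery*, SIAM J. Appl. Math. 49 (1989).
15. R. Raz and S. Safra, *A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP*, STOC 1997.
16. E. Ben-Sasson and N. Zewi, *From affine to two-source extractors via approximate duality*, STOC 2011.
17. D. Lokshtanov, D. Marx and S. Saurabh, *Slightly superexponential parameterized problems*, SIAM J. Comput. 47 (2018).
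18. U. Nagel and B. Trok, *Segre's regularity bound for fat point schemes*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).
19. J. Edmonds, *Minimum partition of a matroid into independent subsets*, J. Res. Nat. Bur. Standards 69B (1965).
20. R. Impagliazzo, R. Paturi and F. Zane, *Which problems have strongly exponential complexity?*, J. Comput. System Sci. 63 (2001).
21. L. G. Valiant and V. V. Vazirani, *NP is as easy as detecting unique solutions*, Theoret. Comput. Sci. 47 (1986).
22. E. J. Candès and Y. Plan, *Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements*, IEEE Trans. Inform. Theory 57 (2011).
23. A. S. Bandeira, D. Kunisky and A. S. Wein, *Computational hardness of certifying bounds on constrained PCA problems*, ITCS 2020.

## Appendix A. Proof of Proposition 1.6

Fix a small $\varepsilon>0$. By [22, Theorem 2.3], if $C$ is large enough, the Gaussian map $E\mapsto m^{-1/2}[\langle\tilde G_i,E\rangle]_i$ lies in $\operatorname{RIP}(\varepsilon,k+r^\star)$ with probability $1-e^{-\Omega(n)}$.

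We have $\langle G_i,E\rangle=\langle\tilde G_i,E'\rangle$, where $E'=E-\langle E,M^\star\rangle M^\star/r^\star$. If $\operatorname{rank}(E)\le k$, then $\operatorname{rank}(E')\le k+r^\star$. So $c^{-2}\|\mathcal A(E)\|^2$ is within $\varepsilon\|E\|^2$ of
$$\|E\|^2-\frac{\langle M^\star,E\rangle^2}{r^\star}+\frac{(\operatorname{tr}E)^2}{k}.$$
By (4.1) and $(\operatorname{tr}E)^2\le k\|E\|^2$, this quantity lies between $(1-\sqrt{1-r^\star/k})\|E\|^2$ and $2\|E\|^2$. The RIP claim follows from (1.1) for small $\varepsilon$ and suitable $c$. The measurements are $b=c\,[0;\dots;0;r^\star/\sqrt k]$.

Conditional on $x$, the $G_i$ are independent Gaussians with covariance $I-vv^T$, where $v=\operatorname{vec}(M^\star)/\sqrt{r^\star}$. We use the low-degree formula for the spiked Wishart model [23], which extends to spike strength $-1$ by continuity. For the orthonormal Hermite polynomials $h_\alpha$ and an independent copy $v'$ of $v$, it reads
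$$\sum_{1\le|\alpha|\le\Delta}\big(\mathbb Eh_\alpha(G)\big)^2=\sum_{1\le j\le\Delta/2}\binom{m/2+j-1}{j}\,\mathbb E\langle v,v'\rangle^{2j}.$$

Here $\langle v,v'\rangle=\langle x,x'\rangle^2$, and
$$\mathbb E\langle x,x'\rangle^{4j}\le(4j-1)!!/n_0^{2j}\le(2j/n_0)^{2j}.$$
The binomial coefficient is at most $(em/j)^j$ for $j\le m/2$. So the $j$th term is at most $(2em\Delta/n_0^2)^j$, and the sum is $O(\Delta/n)$. Expanding $p$ in Hermite polynomials and applying Cauchy–Schwarz completes the proof. ∎
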